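\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Relaxed Polar Codes Achieve Capacity:\\ A Proof by One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relaxed polar codes stop polarizing a bit-channel once it is reliable
enough. El-Khamy, Mahdavifar, Feygin, Lee, and Kang showed that these codes
achieve the capacity of binary memoryless symmetric channels with error
probability at most $2^{-N^\beta}$, for every $\beta<1/2$. Their proof rests
on the channel polarization theorem and on the Ar{\i}kan--Telatar theorem on
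its rate. We give a short proof that uses neither. One explicit function of
the Bhattacharyya parameter is shown to contract, on average, at each
polarization step, and the theorem follows by summing over the polarization
tree. No martingale convergence, law of large numbers, or bootstrapping is
needed. The same inequality gives a polynomially small gap to capacity and
both asymptotic bounds on the complexity saved by relaxation.
\end{abstract}

\section{Introduction}

Polar codes \cite{arikan} achieve the capacity of binary memoryless symmetric
(BMS) channels with $O(N\log N)$ encoding and decoding operations at block
length $N$. Some of these operations act on bit-channels that are already
almost noiseless or almost useless. El-Khamy \emph{et al.} \cite{relaxed}
omit such operations and call the resulting codes \emph{relaxed polar codes}.
Their main theorem \cite[Theorem~4]{relaxed} states that relaxation costs no
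capacity: for every $\beta<1/2$, the fraction of relaxed bit-channels with
Bhattacharyya parameter below $2^{-N^\beta}/N$ tends to the capacity.

The proof in \cite{relaxed} is a reduction to the same statement for fully
polarized codes, due to Ar{\i}kan and Telatar \cite{rate}, and the difficulty
lies in that statement. Its proofs have two stages. The first shows that the
bit-channels polarize at all, by martingale convergence \cite{arikan} or by
the elementary arguments of Alsan and Telatar \cite{alsan} and Guruswami and
Xia \cite{gx}. The second amplifies this to a doubly exponential rate. The
simplest version of the second stage that we know is due to Tal \cite{tal}.
It takes almost sure polarization as a hypothesis and combines it with the
strong law of large numbers along sample paths.

A related line of work bounds the speed of the first stage by finding a test
function of the Bhattacharyya parameter $Z$ whose average contracts at each
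step. This method, which we borrow, was developed by Hassani, Alishahi, and
Urbanke \cite{hau}, Goldin and Burshtein \cite{gb}, and Mondelli, Hassani,
and Urbanke \cite{mhu}; see also \cite{gx}. The typical test function is
$Z^{a}(1-Z)^{b}$. A power of $Z$ is too small near zero to detect the
threshold $2^{-N^\beta}$, so a second stage is still required to reach it
\cite{gx,mhu,bgs,wd-tradeoff}.

In this paper, we replace both stages by one inequality. The test function is
\[
\frac{\sqrt{1-Z^2}}{\bigl(\log(8/Z)\bigr)^{s}},
\]
where $s>0$ is small. Its numerator bounds the capacity of a bit-channel, and
its denominator is only about $N^{\beta s}$ at the threshold. We show that
its average over the $N$ bit-channels is at most $N^{-\gamma s}$, where
$\gamma$ may be chosen between $\beta$ and $1/2$. Hence the bit-channels that
miss the threshold carry a vanishing share of the capacity, which proves the
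theorem. The whole argument is a calculus lemma and a finite sum. The growth
of $\log\log(1/Z)$ that the denominator measures is the mechanism already
present in \cite{rate,tal,wd-tradeoff}. Our contribution is the test function
and the one-stage proof that it allows, which we have not seen elsewhere.

Section~\ref{sec:full} fixes notation and lists the one-step channel
relations that we use. Section~\ref{sec:relaxed} defines relaxed polarization
and contains the proof of the main theorem. Section~\ref{sec:complexity}
derives the asymptotic complexity reductions of \cite{relaxed} from the same
inequality, and Section~\ref{sec:conclusion} concludes. The one-step
relations are proved in the Appendix, so no theorem below depends on a cited
result.

\section{Fully Polarized Codes}
\label{sec:full}

Logarithms are to base $2$. For a binary-input discrete memoryless channel
(B-DMC) $V$, let $I(V)\in[0,1]$ be the mutual information under a uniform
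input, and let
\[
Z(V)=\sum_y\sqrt{V(y|0)V(y|1)}\in[0,1]
\]
be the Bhattacharyya parameter. For continuous outputs, sums over $y$ are
read as integrals. If $V$ is a BMS channel, then $I(V)$ is its capacity
$C(V)$. One polarization step turns two copies of $V$ into the channels
\begin{align*}
V^-(y_1,y_2|u_1)&=\tfrac12\sum_{u_2}V(y_1|u_1\oplus u_2)V(y_2|u_2),\\
V^+(y_1,y_2,u_1|u_2)&=\tfrac12V(y_1|u_1\oplus u_2)V(y_2|u_2).
\end{align*}
The following standard relations \cite{arikan,ku} are all that we need to
know about channels.

\begin{lemma}\label{lem:step}
For any B-DMC $V$, with $z=Z(V)$,
\begin{gather}
I(V^-)+I(V^+)=2I(V),\label{eq:chain}\\
Z(V^+)=z^2,\quad z\sqrt{2-z^2}\le Z(V^-)\le 2z-z^2,\label{eq:Z}\\
1-2z\le I(V)\le\sqrt{1-z^2}.\label{eq:IZ}
\end{gather}
\end{lemma}

The \emph{full tree} of a channel $W$ has $W$ at its root, which is level
$0$, and each node $V$ has the children $V^-$ and $V^+$. Its $N=2^n$ nodes at
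level $n$ are the bit-channels $W_N^{(1)},\dots,W_N^{(N)}$. For
$0<\beta<1/2$, put $\eps_N=2^{-N^\beta}/N$. The good set of the fully
polarized code is
\[
\cG_N(W,\beta)=\bigl\{i: Z(W_N^{(i)})<\eps_N\bigr\}.
\]

\section{Relaxed Polarization Through One Inequality}
\label{sec:relaxed}

In this section, we recall the construction of \cite{relaxed} and prove that
it achieves capacity.

Fix a threshold $\eps\in(0,1)$. The \emph{relaxed tree} of $W$ is grown from
the root by the following rule. A node $V$ with $Z(V)\ge\eps$ has the
children $V^-$ and $V^+$. A node with $Z(V)<\eps$ is \emph{relaxed}, and both
of its children are copies of $V$. In particular, all descendants of a
relaxed node are relaxed. Denote the nodes at level $n$ by
$\tW_N^{(1)},\dots,\tW_N^{(N)}$, and let $g_n(\eps)$ be the fraction of them
with $Z<\eps$. The relaxed polar code of length $N$ uses $\eps=\eps_N$ and
sends information on
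\[
\widetilde{\cG}_N(\tW,\beta)=\bigl\{i: Z(\tW_N^{(i)})<\eps_N\bigr\}.
\]
Its rate is $g_n(\eps_N)$. The usual union bound for successive cancellation
decoding \cite{arikan,relaxed} bounds its error probability by
$N\eps_N=2^{-N^\beta}$.

The limit \eqref{eq:limit} below is \cite[Theorem~4]{relaxed}.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1/2)$ there is $s>0$ such that, for every B-DMC $W$,
every $n\ge0$, and every $\eps\in(0,1)$,
\begin{equation}\label{eq:main}
I(W)-\left(\frac{\log(8/\eps)}{2^{\gamma n}}\right)^{s}
\le g_n(\eps)\le I(W)+2\eps .
\end{equation}
Consequently, for every BMS channel $W$ and every $\beta\in(0,1/2)$,
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\frac{|\widetilde{\cG}_N(\tW,\beta)|}{N}=C(W).
\end{equation}
\end{theorem}

For $s>0$, define $\phi:[0,1]\to[0,1]$ by $\phi(0)=0$ and
\begin{equation}\label{eq:phi}
\phi(z)=\frac{\sqrt{1-z^2}}{\bigl(\log(8/z)\bigr)^{s}},\qquad 0<z\le1 .
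\end{equation}
The next lemma shows that $\phi$ contracts. The logarithm provides the
contraction near $z=0$, and the square root provides it everywhere else.

\begin{lemma}\label{lem:contract}
For every $\gamma\in(0,1/2)$ there is $s>0$ such that
\[
\frac{\phi(a)+\phi(b)}{2}\le 2^{-\gamma s}\phi(z)
\]
whenever $z,a,b\in[0,1]$ satisfy
\begin{equation}\label{eq:hyp}
z^2\le a\le2z^2,\qquad z\sqrt{2-z^2}\le b\le2z .
\end{equation}
\end{lemma}

\begin{proof}
If $z=0$, then $a=b=0$. Let $z>0$ and put $L=\log(2/z)\ge1$, so that
$\log(8/z)=L+2$. By \eqref{eq:hyp},
\begin{align*}
1-a^2&\le(1-z^2)(1+z^2), & \log(8/a)&\ge2L,\\
1-b^2&\le(1-z^2)(1-z^2), & \log(8/b)&\ge L.
\end{align*}
Put $r(z)=1+2/L$ and $q(z)=\frac12\bigl(\sqrt{1+z^2}+\sqrt{1-z^2}\bigr)$.
Then
\begin{align}
\frac{\phi(a)+\phi(b)}{2}
&\le\phi(z)\,r(z)^s\,\frac{2^{-s}\sqrt{1+z^2}+\sqrt{1-z^2}}{2}\notag\\
&\le\phi(z)\,r(z)^s\,q(z)\,\frac{1+2^{-s}}{2},\label{eq:product}
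\end{align}
where the second step holds because the smaller weight $2^{-s}$ multiplies
the larger square root.

We have $r\le3$, and $r(z)\to1$ as $z\to0$. Also $q$ decreases strictly from
$q(0)=1$, since $2q(z)^2=1+\sqrt{1-z^4}$. Fix $\gamma'\in(\gamma,1/2)$, and
then $z_0\in(0,1)$ such that $r\le2^{\gamma'-\gamma}$ on $(0,z_0]$. Take
$s>0$ so small that
\[
3^sq(z_0)\le1\qquad\text{and}\qquad\frac{1+2^{-s}}{2}\le2^{-\gamma's}.
\]
The second condition can be met because both sides equal $1$ at $s=0$, with
slopes $-\frac12\ln2<-\gamma'\ln2$. Now $r(z)^sq(z)$ is at most
$2^{(\gamma'-\gamma)s}$ for $z\le z_0$, and at most $1$ for $z\ge z_0$. In
both cases \eqref{eq:product} is at most $2^{-\gamma s}\phi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $s$ from Lemma~\ref{lem:contract}. By \eqref{eq:Z}, the lemma applies to
$(z,a,b)=(Z(V),Z(V^+),Z(V^-))$ at each node $V$ of the full tree. Applying it
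at $n$ successive levels and using $\phi\le1$ gives
\begin{equation}\label{eq:avg}
\frac1N\sum_{i=1}^N\phi\bigl(Z(W_N^{(i)})\bigr)\le2^{-\gamma sn}.
\end{equation}
Copying a node preserves the average of $I$, and so does polarizing it, by
\eqref{eq:chain}. Therefore
\begin{equation}\label{eq:conserve}
I(W)=\frac1N\sum_{i=1}^N I(\tW_N^{(i)}).
\end{equation}

If $Z(\tW_N^{(i)})\ge\eps$, then this node has no relaxed ancestor. It thus
equals $W_N^{(i)}$, and \eqref{eq:IZ} and \eqref{eq:phi} give
\[
I(\tW_N^{(i)})\le\bigl(\log(8/\eps)\bigr)^s\,\phi\bigl(Z(W_N^{(i)})\bigr).
\]
By \eqref{eq:avg}, these nodes contribute at most
$(\log(8/\eps))^s2^{-\gamma sn}$ to \eqref{eq:conserve}. The other nodes have
$1-2\eps\le I\le1$, so they contribute between $g_n(\eps)-2\eps$ and
$g_n(\eps)$. This proves \eqref{eq:main}.

For \eqref{eq:limit}, choose $\gamma\in(\beta,1/2)$ and $\eps=\eps_N$. Then
$\eps_N\to0$ and $\log(8/\eps_N)=N^\beta+n+3=o(N^\gamma)$.
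\end{proof}

\begin{remark}
The proof applies unchanged if no node is relaxed. It therefore also shows
that $|\cG_N(W,\beta)|/N\to I(W)$, which is the theorem of Ar{\i}kan and
Telatar \cite{rate}. Reading off the rate from the conservation law
\eqref{eq:conserve} is standard; Wang and Duursma \cite{wd-pruned} do so for
pruned trees.
\end{remark}

\begin{remark}
By \eqref{eq:main}, the gap to capacity is $O(N^{-(\gamma-\beta)s})$,
uniformly in $W$. Polynomial gaps at such error probabilities are known for
fully polarized codes \cite{gx,mhu,bgs,wd-tradeoff}. Our exponent is very
small, and we claim no improvement on those bounds.
\end{remark}

\section{Asymptotic Complexity Reduction}
\label{sec:complexity}

In this section, we recover \cite[Theorems~6 and~7]{relaxed}. Throughout, $W$
is a BMS channel with capacity $C$, and $\beta\in(0,1/2)$ is fixed.

Full polarization takes $nN$ operations, and each node at a level $t<n$
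accounts for $N/2^t$ of them. The \emph{complexity reduction} is the fraction
of operations that relaxation removes. It equals the average, over
$t=0,\dots,n-1$, of the fraction of level-$t$ nodes that are relaxed. Let
$\cR_g(n)$ denote this quantity for the code of Section~\ref{sec:relaxed}.

\begin{theorem}\label{thm:good}
Let $\eta>0$ and $0<\delta<1/\beta-2$. For all large $n$,
\[
\cR_g(n)\ge(C-\eta)\bigl(1-(2+\delta)\beta\bigr).
\]
\end{theorem}

\begin{proof}
Choose $\gamma$ with $1/(2+\delta)<\gamma<1/2$, and let
$m=\lfloor(2+\delta)\beta n\rfloor$. The fraction of relaxed nodes at level
$t$ is $g_t(\eps_N)$. Since $\gamma(2+\delta)>1$, we have
$\log(8/\eps_N)=o(2^{\gamma m})$. For large $n$, \eqref{eq:main} thus gives
$g_t(\eps_N)\ge C-\eta$ at each of the $n-m$ levels $t=m,\dots,n-1$.
\end{proof}

In \emph{bad-channel} relaxation \cite{relaxed}, a node of the full tree is
relaxed if none of its descendants at level $n$ has its index in
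$\cG_N(W,\beta)$. Let $\cR_b(n)$ be the resulting complexity reduction. It is
bounded by applying Lemma~\ref{lem:contract} at the other end of the unit
interval.

\begin{theorem}\label{thm:bad}
Let $\eta,\delta>0$. For all large $n$,
\[
\cR_b(n)\ge(1-C-\eta)\left(1-\frac{(2+\delta)\log n}{n}\right).
\]
\end{theorem}

\begin{proof}
Choose $\gamma$ with $1/(2+\delta)<\gamma<1/2$, and take $s$ from
Lemma~\ref{lem:contract}. Put $X(V)=\sqrt{1-Z(V)}$. Writing $x=X(V)$ and
$z=Z(V)$, we get from \eqref{eq:Z} that $X(V^+)=x\sqrt{2-x^2}$ and
\[
x^4\le X(V^-)^2\le1-Z(V^-)^2\le(1-z^2)^2\le4x^4 .
\]
Hence the triple $(X(V),X(V^-),X(V^+))$ satisfies \eqref{eq:hyp}. As in
\eqref{eq:avg}, the average of $\phi(X(V))$ over level $t$ of the full tree
is at most $2^{-\gamma st}$.

Let $\theta=(2N)^{-1/2}$, and let $f_t$ be the fraction of level-$t$ nodes
with $X(V)<\theta$. By \eqref{eq:IZ}, every other node satisfies
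\[
1-I(V)\le2\sqrt{Z(V)}\le2\bigl(\log(8/\theta)\bigr)^s\phi(X(V)).
\]
The average of $1-I(V)$ over each level is $1-C$, so
\[
f_t\ge1-C-2\left(\frac{\log(8/\theta)}{2^{\gamma t}}\right)^s.
\]
Let $m=\lfloor(2+\delta)\log n\rfloor$. Then
$\log(8/\theta)=(n+7)/2=o(2^{\gamma m})$. For large $n$, it follows that
$f_t\ge1-C-\eta$ for $t=m,\dots,n-1$.

Finally, \eqref{eq:Z} shows that $1-Z$ at most doubles in one step. A node
counted by $f_t$ has $1-Z<1/(2N)$, so all its descendants at level $n$ have
$Z>1/2\ge\eps_N$. Such a node is therefore relaxed.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The capacity theorem for relaxed polar codes follows from the contraction of
the function \eqref{eq:phi} and the conservation of mutual information. The
contraction also yields the Ar{\i}kan--Telatar theorem and both asymptotic
complexity reductions of \cite{relaxed}.

Two questions remain. We have not optimized the test function, and it would
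be interesting to know whether another closed form gives a competitive gap to
capacity. It would also be useful to find a corresponding function for larger
polarization kernels, which would require a substitute for the lower bound on
$Z(V^-)$ in \eqref{eq:Z}.

\section*{Appendix}

We prove Lemma~\ref{lem:step} for completeness. The lower bound on $Z(V^-)$,
with its proof by convexity, can be found in \cite{ku}. The other relations
are contained in \cite{arikan}.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $U_1,U_2$ be independent uniform bits, and let $Y_1,Y_2$ be the outputs
of two copies of $V$ with inputs $U_1\oplus U_2$ and $U_2$. These inputs are
again independent and uniform. By the chain rule,
$I(V^-)+I(V^+)=I(U_1,U_2;Y_1,Y_2)=2I(V)$, which is \eqref{eq:chain}.

Write $V(y|u)=Q(y)\bigl(1+(-1)^uD(y)\bigr)$, where $Q$ is the output
distribution under a uniform input and $|D|\le1$. Regard $D$ and
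$R=\sqrt{1-D^2}$ as random variables under $Q$. Then
\[
z=\E R,\qquad 1-I(V)=\E\,h(P),
\]
where $P=(1+D)/2$ and $h$ is the binary entropy function.

For each value of $u_1$, the sum over $(y_1,y_2)$ that defines $Z(V^+)$
factors and equals $z^2/2$. Thus $Z(V^+)=z^2$. Next,
\[
V^-(y_1,y_2|u)=Q(y_1)Q(y_2)\bigl(1+(-1)^uD(y_1)D(y_2)\bigr).
\]
Hence $Z(V^-)=\E F(R_1,R_2)$, where $R_1,R_2$ are independent copies of $R$
and $F(v,w)=\sqrt{(1-w^2)v^2+w^2}$. The function $F$ is symmetric and is
convex in each variable on $[0,1]$. Jensen's inequality, applied twice, gives
$Z(V^-)\ge F(z,z)=z\sqrt{2-z^2}$. Convexity also gives
\[
F(v,w)\le(1-v)F(0,w)+vF(1,w)=v+w-vw,
\]
so $Z(V^-)\le2z-z^2$. This proves \eqref{eq:Z}.

Since $h$ is concave, $h(P)\ge2\min\{P,1-P\}=1-|D|$. Therefore
$I(V)\le\E\sqrt{1-R^2}\le\sqrt{1-z^2}$ by Jensen's inequality. Since the
logarithm is concave,
\[
h(P)\le2\log\bigl(\sqrt P+\sqrt{1-P}\bigr)=\log(1+R)\le2R .
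\]
Taking expectations gives $1-I(V)\le2z$, which completes \eqref{eq:IZ}.
\end{proof}

\end{document}
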